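\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\par\medskip}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\st}[1]{\medskip\noindent{\sc #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\Large\bf Towers of arithmetic hyperbolic\\ mod $p$ homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an infinite tower of closed arithmetic hyperbolic 3-manifolds
whose first homology groups have odd order. Together with a second, simpler
tower, this shows that for every prime $p$ there are infinitely many
arithmetic hyperbolic $\Z_p$-homology spheres. We also find, for every
$n\ge0$, an arithmetic manifold with first homology
$\Z_2^2\oplus\Z_5^{3n+2}$. The case of integer coefficients remains open.
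\end{abstract}

\head{0. Introduction}

Dehn surgery produces hyperbolic homology 3-spheres in abundance, but it gives
no control over arithmeticity. Whether there are infinitely many
{\it arithmetic} hyperbolic integral homology spheres is an open question
(see [Rd] for background on the topology of arithmetic manifolds). The
conjecture of Bergeron and Venkatesh [BV] on torsion growth predicts that they
cannot be found in an exhausting tower of congruence covers; see
[BD, Section 1.2].

With rational coefficients the answer is known. Calegari and Dunfield [CD] and
Boston and Ellenberg [BE] obtained a tower of arithmetic rational homology
spheres. Further infinite families are due to Ferrari, Kolpakov and Reid [FKR]
and to Lin and Lipnowski [LL]. All these families have 2-torsion in homology.
The towers of [CD] and [FKR] consist of odd degree covers of manifolds with
non-zero homology modulo 2 (see [FKR, Sections 4 and 5]). The manifolds of [LL]
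are quotients by free involutions, and the authors point out that this rules
out homology spheres.

An integral homology sphere is a $\Z_p$-homology sphere for every prime $p$,
where $\Z_p=\Z/p\Z$. It is therefore natural to ask the question one prime at
a time. In this paper we answer it for every prime. The main case is $p=2$,
for which, to our knowledge, no infinite family was known.

\st{Theorem 2.1} {\it There is an infinite tower
$\widetilde M_0\leftarrow\widetilde M_1\leftarrow\widetilde M_2\leftarrow\cdots$
of 5-fold cyclic coverings of closed orientable arithmetic hyperbolic
3-manifolds such that every $H_1(\widetilde M_n;\Z)$ is finite of odd order.}

\medskip
The prime 2 is special for the following reason. One usually makes infinitely
many commensurable manifolds by cutting along a non-separating or one-sided
surface and inserting many copies of a fixed piece. A $\Z_2$-homology sphere
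contains no such closed surface. The pieces must be arranged in a tree, and one
needs pieces with connected boundary to put at its leaves.

In Section 1 we build such trees from two orbifolds. One is the 3-sphere with
the 1-skeleton of a 4-simplex as singular set, truncated at the vertices. The
other is its quotient by $\Z_5$. Each tree has a 3-fold cyclic manifold cover.
In Section 2 we compute the homology of this cover from a circulant system of
linear equations. For some trees the computation gives the whole group:

\st{Theorem 2.2} {\it For every $n\ge0$ there is a closed orientable arithmetic
hyperbolic 3-manifold with first homology $\Z_2^2\oplus\Z_5^{3n+2}$.}

\medskip
These 3-fold covers always have 2-torsion. Theorem 2.1 is obtained by passing
to further covers with quaternion deck group, which remove it. All odd primes
are treated at once by a shorter construction, which uses an infinite dihedral
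quotient as in [LL].

\st{Theorem 2.3} {\it There is an infinite tower of closed orientable arithmetic
hyperbolic 3-manifolds whose first homology groups are finite 2-groups.}

\medskip
We do not settle the question for integer coefficients: the manifolds of
Theorem 2.1 all have 5-torsion (Remark 2.9). Several of our tools are
classical. Manifolds made of regular truncated tetrahedra appear in [KM], and
cutting and regluing along totally geodesic surfaces is used in [Ru] and [GP].
For quaternion covers of 3-manifolds, compare Reznikov [Rz].

\head{1. Trees of truncated tetrahedra are arithmetic}

In this section we describe a class of closed arithmetic orbifolds in which
every member has a 5-fold cyclic cover of the same kind. Fundamental groups are
orbifold fundamental groups, and paths are read from left to right.

\sub{1.1 Truncated tetrahedra.}

For $n\ge7$ let $T_n$ be the regular truncated tetrahedron in ${\bf H}^3$ with
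dihedral angle $2\pi/n$. Its faces are four hexagons and four equilateral
triangles. The hexagons meet each other at angle $2\pi/n$ along six
{\it long edges}, and they meet the triangles at right angles.

The next lemma rests on the known arithmeticity of two Coxeter prisms (see
[MR, Section 4.7.3] and [BY]). We include the verification.

\st{Lemma 1.1} {\it Let $n=8$ or $9$. A closed orientable hyperbolic orbifold
glued from copies of $T_n$ by isometries of their faces is arithmetic.}

\st{Proof.} The symmetry group of $T_n$ has order 24. Its fundamental domain is
a compact Coxeter prism with diagram
$$
\circ\overset{n}{\text{------}}\circ\text{------}\circ\text{------}\circ
\cdots\cdots\circ
$$
where the dotted edge joins two faces at distance $h>0$. The reflection group
$W$ of the prism preserves a tiling of ${\bf H}^3$ by copies of $T_n$. It is
transitive on tiles and contains every symmetry of a tile. Hence the holonomy
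group of our orbifold is conjugate into $W$, with finite index.

We apply Vinberg's criterion [Vi]. Let $G$ be the Gram matrix of a compact
Coxeter polyhedron, and $K$ the field generated by the cyclic products of its
entries. The reflection group is arithmetic if the entries are totally real,
the cyclic products of $2G$ are algebraic integers, and every conjugate of $G$
by an embedding that is non-trivial on $K$ is positive semidefinite.

Put $\kappa=2\cos(2\pi/n)$. The first four leading minors of $2G$ are
$$
2,\qquad 2-\kappa,\qquad 2-2\kappa,\qquad 2-3\kappa,
$$
and the fifth is zero. This gives
$$
4\cosh^2h=\frac{2-3\kappa}{1-\kappa}=3+\frac1{\kappa-1}.
$$
The diagram is a tree, so the cyclic products of $2G$ are generated by integers,
$2+\kappa$ and $4\cosh^2h$. Thus $K={\bf Q}(\kappa)$. For $n=8$ we have
$\kappa=\sqrt2$, and for $n=9$ we have $\kappa^3-3\kappa+1=0$. In both cases
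$\kappa-1$ is a unit, so the cyclic products are integral.

The other conjugates of $\kappa$ are $-\sqrt2$ for $n=8$, and $2\cos(4\pi/9)$,
$2\cos(8\pi/9)$ for $n=9$. They lie between $-2$ and $2/3$. So $2+\kappa$ and
$4\cosh^2h$ are totally positive, and the entries of $G$ are totally real. In
each conjugate matrix in question, the first four leading minors are positive
and the determinant is zero. It is therefore positive semidefinite. \done

\sub{1.2 The blocks $P$ and $X$.}

Take the boundary of the 4-simplex with vertex set $\Z_5$, and replace each of
its five tetrahedra by a copy of $T_9$. Three copies meet around each long edge.
We obtain an orientable hyperbolic orbifold $P$ with totally geodesic boundary.
Its underlying space is $S^3$ with five balls removed. Its singular set consists
of ten arcs $\{j,k\}$ of order 3. Let $F_j$ be the boundary component at the
vertex $j$.

The permutation $j\mapsto j+1$ preserves no face of the boundary of the simplex,
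so it acts freely on $P$. Let $X=P/\Z_5$. The underlying space of $X$ is a
punctured lens space with fundamental group $\Z_5$. Put $F=\partial X$. We
identify each $F_j$ with $F$ by the projection.

The surface $F=F_0$ is a sphere with four cone points, labeled $1,2,3,4$; the
point $k$ is the end of the arc $\{0,k\}$. The singular set of $X$ consists of
two arcs. One joins 1 to 4, and the other joins 2 to 3.

Let $t_j$ be the center of the tetrahedron that omits the vertex $j$. The
complement of the singular set in $P$ retracts onto the complete graph on
$t_0,\dots,t_4$. The triangles of this graph are the meridians of the singular
arcs. Its edges $t_jt_{j+1}$ project to a loop $x$ in $X$, and its edges
$t_jt_{j+2}$ project to a loop $y$. Hence
$$
\pi_1X=\langle x,y\mid (x^2y^{-1})^3,\ (xy^2)^3\rangle .
$$
The component $F_0$ corresponds to the subgraph spanned by $t_1,\dots,t_4$. So
$\pi_1F=\langle a,b,c\mid a^3,b^3,c^3,(abc)^3\rangle$, where
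\begin{equation}\label{abc}
a=t_1t_2t_3t_1,\qquad b=t_1t_3t_4t_1,\qquad c=t_1t_4t_2t_1 .
\end{equation}
In $\pi_1X$ these loops become $x^2y^{-1}$, $yxy$ and $y^{-2}x^{-1}$.

Let $\omega$ be a primitive cube root of unity. Define a character $\chi$ of
$\pi_1X$ by $\chi(x)=\omega$ and $\chi(y)=1$, and pull it back to $P$ and $F$.
Then
$$
\chi(a)=\chi(c)=\omega^2,\qquad \chi(b)=\omega ,
$$
and $\chi$ is non-trivial on every meridian.

The permutation $1\mapsto3\mapsto2\mapsto4\mapsto1$ induces a symmetry of $P$
that preserves $F_0$. Let $\sigma$ be the resulting isometry of $F$. Apply
$\sigma$ to the loops (\ref{abc}), and move the base point back along the edge
$t_1t_3$. This gives
\begin{equation}\label{sigma}
\sigma_*(a)=bca,\qquad \sigma_*(b)=a^{-1},\qquad \sigma_*(c)=b^{-1}.
\end{equation}
In particular $\chi\circ\sigma_*=\chi$ on $\pi_1F$.

\sub{1.3 Assemblies.}

\noindent{\sc Definition.} An {\it assembly} is an orbifold obtained from
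finitely many copies of $P$ and $X$ by gluing boundary components in pairs, in
the pattern of a tree, each gluing map being the identity of $F$ or
$\sigma^{\pm1}$. An assembly with exactly one boundary component is a {\it cap}.

\medskip
An assembly is orientable, because its blocks are orientable and the pattern is
a tree. The gluing maps preserve $\chi$, so the characters of the blocks combine
to a character $\chi$ of the assembly. In a closed assembly, the copies of $X$
are the leaves of the tree.

\st{Proposition 1.2} {\it Let $N$ be a closed assembly with $k$ copies of $X$.

\noindent
1) The kernel of $\chi$ defines a 3-fold cyclic cover $M(N)\to N$, and $M(N)$ is
a closed orientable arithmetic hyperbolic manifold.

\noindent
2) The quotient of $\pi_1N$ by the normal closure of the meridians is a free
product of $k$ copies of $\Z_5$.

\noindent
3) There is a closed assembly $N'$ such that $M(N')$ is a 5-fold cyclic cover of
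$M(N)$.}

\st{Proof.} The blocks are glued by isometries of totally geodesic surfaces. So
$N$ is hyperbolic, and it is arithmetic by Lemma 1.1. Its non-trivial local
groups are generated by meridians, and $\chi$ is injective on them. This proves
1). The underlying space of $N$ is a connected sum of $k$ lens spaces with group
$\Z_5$, which proves 2).

For 3), write $N=C\cup X$ with $C$ a cap. The covering $P\to X$ is trivial over
$F$. So it extends to a 5-fold cyclic covering $N'\to N$, where $N'$ is $P$ with
five copies of $C$ attached. This is a closed assembly, and its character is the
restriction of that of $N$. As 3 and 5 are coprime, $M(N')\to M(N)$ is a 5-fold
cyclic covering. \done

\head{2. Homology of the covers}

If $\psi$ is a character of a group, $A_\psi$ denotes a coefficient module $A$
on which the group acts through $\psi$. Cocycles satisfy
$f(gh)=f(g)+\psi(g)f(h)$. We use three standard facts about group cohomology
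(see [Br]).

\begin{enumerate}
\item[(A)] Suppose that $\psi$ maps $\Gamma$ onto the $m$-th roots of unity, and
that $A$ is a module over $\Z[1/m,e^{2\pi i/m}]$. By Shapiro's lemma,
$H^1(\ker\psi;A)=\bigoplus_{j=0}^{m-1}H^1(\Gamma;A_{\psi^j})$.
\item[(B)] Suppose that $\Gamma=\Gamma_1*_B\Gamma_2$ and $H^0(B;V)=0$. By the
Mayer--Vietoris sequence, $H^1(\Gamma;V)$ is the group of pairs of classes in
$H^1(\Gamma_1;V)$ and $H^1(\Gamma_2;V)$ that agree on $B$.
\item[(C)] If $\psi(g)^m=1$ and $1-\psi(g)$ is invertible on $A$, the relation
$g^m=1$ imposes no condition on cocycles.
\end{enumerate}

\sub{2.1 Twisted cohomology of the blocks.}

Let $A$ be a module over $\Z[1/3,\omega]$, and abbreviate $H^*(\pi_1Y;A_\chi)$
to $H^*(Y)$. The elements $1-\omega$ and $1-\omega^2$ are units. Thus
$H^0(F)=0$. By (C), the groups $H^1(P)$, $H^1(X)$ and $H^1(F)$ can be computed
on the graphs of Section 1.2.

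For a cocycle $f$ on $\pi_1F$ put
$$
u=f(b)+\omega f(a),\qquad v=-\omega f(c)-f(b).
$$
The values $f(a),f(b),f(c)$ are arbitrary. The coboundaries are the triples
$((1-\omega^2)e,(1-\omega)e,(1-\omega^2)e)$ with $e\in A$, and these are exactly
the triples with $u=v=0$. So $(u,v)$ identifies $H^1(F)$ with $A^2$. Let
$$
L=\{(u,v)\in A^2:\ v=(1-\omega^2)u\}.
$$

\st{Lemma 2.4} {\it 1) The restriction $H^1(X)\to H^1(F)$ is injective, with
image $L$.

\noindent
2) For $(u,v)\in L$, the class $\sigma^*(u,v)$ lies in $L$ if and only if
$2u=0$. If $2A=0$ then $\sigma^*L=L$.}

\st{Proof.} 1) Each class in $H^1(X)$ has a unique representative with $f(x)=0$.
If $f(y)=Y$, then
$$
f(a)=-\omega^2Y,\qquad f(b)=(1+\omega)Y,\qquad f(c)=-2Y .
$$
Hence $u=\omega Y$ and $v=(\omega-1)Y=(1-\omega^2)u$.

2) Let $f'=f\circ\sigma_*$. By (\ref{sigma}),
$$
f'(a)=f(b)+\omega f(c)+f(a),\qquad f'(b)=-\omega f(a),\qquad
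f'(c)=-\omega^2f(b).
$$
It follows that $\sigma^*(u,v)=(-\omega v,u)$. For $(u,v)\in L$, this class lies
in $L$ if and only if $u=-\omega(1-\omega^2)^2u$. The right side equals $3u$.
If $2A=0$, then $\sigma^*$ maps $L$ into itself and multiplies $u$ by a unit.
\done

The next lemma is the key computation. It shows that a cap may be enlarged
without changing its twisted cohomology.

\st{Lemma 2.5} {\it A class in $H^1(P)$ whose restrictions to $F_1,F_2,F_3,F_4$
lie in $L$ is pulled back from $H^1(X)$.}

\st{Proof.} A class is given by its values on the edges $t_jt_{j+1}$ and
$t_jt_{j+2}$. A coboundary takes the values $e_j-\omega e_{j+1}$ on the edges
$t_jt_{j+1}$. This circulant map $A^5\to A^5$ has determinant $1-\omega^5$,
which is a unit. So each class has a unique representative $f$ that vanishes on
all $t_jt_{j+1}$. Put $Y_j=f(t_jt_{j+2})$. It suffices to show that the $Y_j$
are equal.

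By (\ref{abc}), on $F_0$ we have
$$
f(a)=-\omega^2Y_1,\qquad f(b)=Y_1+\omega Y_4,\qquad f(c)=-Y_4-Y_2 .
$$
So $(u,v)=(\omega Y_4,\ \omega Y_2-Y_1)$ on $F_0$. By cyclic symmetry, the
restriction to $F_j$ is $(\omega Y_{j+4},\ \omega Y_{j+2}-Y_{j+1})$. It lies in
$L$ if and only if
$$
\omega Y_{j+2}-Y_{j+1}=(\omega-1)Y_{j+4}.
$$
With $d_j=Y_{j+1}-Y_{j-1}$ this equation reads $d_j=-\omega d_{j+3}$. Taking
$j=2,4,1,3$ in turn, we get
$$
d_2=-\omega d_0,\qquad d_4=\omega^2d_0,\qquad d_1=-d_0,\qquad d_3=\omega d_0 .
$$
The sum of all the $d_j$ is zero by their definition, and by these formulas it
equals $\omega^2d_0$. Thus every $d_j$ vanishes, and the $Y_j$ are equal. \done

\st{Proposition 2.6} {\it Let $C$ be a cap. Assume that all gluing maps in $C$
are the identity, or that $2A=0$. Then $H^1(C)\to H^1(\partial C)$ is injective,
with image $L$.}

\st{Proof.} We use induction on the number of blocks. For $C=X$ this is
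Lemma 2.4. Otherwise $C$ is a copy of $P$ with smaller caps attached to four
boundary components, which by symmetry we take to be $F_1,\dots,F_4$. Under
either assumption the gluing maps preserve $L$. By (B) and the inductive
hypothesis, $H^1(C)$ is the group of classes in $H^1(P)$ whose restrictions to
$F_1,\dots,F_4$ lie in $L$. By Lemmas 2.4 and 2.5, these are exactly the classes
pulled back from $X$, and they restrict isomorphically onto $L$ on $F_0$. \done

Everything in this subsection holds for $\chi^2$ as well, with $\omega$ and
$\omega^2$ exchanged.

\sub{2.2 The 3-fold covers. Proof of Theorem 2.2.}

\noindent{\sc Proposition 2.7} {\it For every closed assembly $N$ we have
$H^1(M(N);\Z_2)\cong\Z_2^2$. The deck group of $M(N)\to N$ permutes the three
non-zero classes cyclically.}

\st{Proof.} Take $A=\Z[\omega]/2$, the field with four elements, and write
$N=C\cup X$. By (B), Lemma 2.4 and Proposition 2.6, both $H^1(\pi_1N;A_\chi)$
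and $H^1(\pi_1N;A_{\chi^2})$ have dimension one. The meridians have order 3, so
Proposition 1.2(2) gives $H^1(\pi_1N;A)=0$. By (A), $H^1(M(N);A)$ has dimension
two. Its invariant part under the deck group is $H^1(\pi_1N;A)$, which is zero.
\done

\st{Proof of Theorem 2.2.} Let $C_0=X$. Let $C_{n+1}$ be the cap obtained from
$P$ by attaching $C_n$ to $F_1$ and a copy of $X$ to each of $F_2,F_3,F_4$, all
by the identity. Put $N_n=C_n\cup_\sigma X$. This closed assembly contains
$3n+2$ copies of $X$. We compute $H=H_1(M(N_n);\Z)$ one prime at a time.

Let $\ell\ne3$ be a prime and $A=\Z[\omega]/\ell^e$, so that
$A\cong\Z_{\ell^e}^2$ as a group. By (B), Lemma 2.4 and Proposition 2.6,
$$
H^1(\pi_1N_n;A_\chi)\cong\{u\in A:2u=0\},
$$
and the same holds for $\chi^2$. By Proposition 1.2(2),
$H^1(\pi_1N_n;A)\cong\Hom(\Z_5^{3n+2},A)$. Now (A) shows that the order of
$\Hom(H,\Z_{\ell^e})$ is $4$ for $\ell=2$, is $5^{3n+2}$ for $\ell=5$, and is
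$1$ otherwise. These orders do not depend on $e\ge1$. Hence $H$ is finite, and
its part prime to 3 is $\Z_2^2\oplus\Z_5^{3n+2}$.

It remains to exclude 3-torsion. We claim that the singular set of $C_n$
consists of two arcs, joining 1 to 4 and 2 to 3. This holds for $X$. In the
inductive step, the caps attached to $P$ join the five arcs $\{j,j+1\}$ into one
arc and the five arcs $\{j,j+2\}$ into another, which proves the claim.

The map $\sigma$ carries the pairs $\{1,4\},\{2,3\}$ to $\{1,3\},\{2,4\}$. So the
singular set of $N_n$ is a single circle, and all meridians are conjugate up to
inversion. By Proposition 1.2(2), a finite 3-group quotient of $\pi_1N_n$ is
normally generated by one meridian. By the Burnside basis theorem it is
generated by that meridian, so it has order at most 3. If $\ker\chi$ had a
normal subgroup of index 3, the core of that subgroup in $\pi_1N_n$ would give
a larger 3-group quotient. Thus $H$ has no 3-torsion. \done

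\sub{2.3 Quaternion covers. Proof of Theorem 2.1.}

We need a theorem of Taussky (see [Go, Theorem 5.4.5]): a non-abelian finite
2-group whose abelianization has order 4 is dihedral, semidihedral or
generalized quaternion. Each of these groups, apart from the quaternion group
$Q_8$ of order 8, has exactly one cyclic subgroup of index 2.

\st{Lemma 2.8} {\it Let $M$ be a closed orientable 3-manifold such that
$H_1(M;\Z)$ is finite with 2-primary part $\Z_2^2$. Suppose that an automorphism
of $\pi=\pi_1M$ permutes the three subgroups of index 2 cyclically. Then $\pi$
has a smallest normal subgroup $\widetilde\pi$ of 2-power index. The quotient is
$Q_8$, and the corresponding cover $\widetilde M$ is a $\Z_2$-homology sphere.}

\st{Proof.} For $e\ge2$ let $\pi^{(e)}$ be the intersection of all normal
subgroups of $\pi$ of index dividing $2^e$. It is characteristic, and
$G=\pi/\pi^{(e)}$ is a finite 2-group with abelianization $\Z_2^2$. The given
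automorphism acts on $G$ and preserves no subgroup of index 2. By Taussky's
theorem, $G$ is $\Z_2^2$ or $Q_8$. So the groups $\pi^{(e)}$ stabilize, and we
let $\widetilde\pi$ be their intersection.

If $\widetilde\pi$ had a subgroup of index 2, the core of that subgroup in $\pi$
would be a smaller normal subgroup of 2-power index. Hence
$H^1(\widetilde M;\Z_2)=0$. By Smith's theorem [Sm], $\Z_2^2$ cannot act freely
on a $\Z_2$-homology sphere. Therefore $\pi/\widetilde\pi\cong Q_8$. \done

\st{Proof of Theorem 2.1.} Start with the assembly $N_0=X\cup_\sigma X$ and apply
Proposition 1.2(3) repeatedly. We obtain a tower
$M_0\leftarrow M_1\leftarrow\cdots$ of 5-fold cyclic coverings of arithmetic
manifolds, with $M_0=M(N_0)$. Each $M_n$ is the 3-fold cover of a closed
assembly.

Let $\Z_{(2)}$ be the localization of $\Z$ at 2. We claim that
$H_1(M_n;\Z_{(2)})\cong\Z_2^2$ for all $n$. For $n=0$ this was shown in the proof
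of Theorem 2.2. The covering $M_{n+1}\to M_n$ has odd degree, so the transfer
gives
$$
H_1(M_{n+1};\Z_{(2)})\cong H_1(M_n;\Z_{(2)})\oplus E
$$
for a finitely generated $\Z_{(2)}$-module $E$. By Proposition 2.7, both
manifolds have first homology of dimension two modulo 2. Thus $E=2E$, and so
$E=0$. This proves the claim.

By Proposition 2.7, a generator of the deck group of order 3 permutes the index
2 subgroups of $\pi_1M_n$ cyclically. Lemma 2.8 now provides a regular cover
$\widetilde M_n\to M_n$, with group $Q_8$, whose first homology is finite of odd
order.

Finally, consider $\pi_1\widetilde M_n\cap\pi_1M_{n+1}$. Since 5 and 8 are
coprime, it is normal of index 8 in $\pi_1M_{n+1}$, and normal of index 5 in
$\pi_1\widetilde M_n$. By Lemma 2.8 it equals $\pi_1\widetilde M_{n+1}$. So the
manifolds $\widetilde M_n$ form the required tower. \done

\st{Remark 2.9.} The manifold $\widetilde M_n$ covers an assembly with degree 24.
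If that assembly has $k$ copies of $X$, then $H_1(\widetilde M_n;\Z)$ maps onto
$\Z_5^k$, by Proposition 1.2(2). Thus none of these manifolds is an integral
homology sphere.

\sub{2.4 Odd primes. Proof of Theorem 2.3.}

Here we use a different block. Label the vertices of a tetrahedron $0,1,2,3$,
and glue the hexagons of $T_8$ by
$$
x\colon 012\to123,\qquad y\colon 230\to301 .
$$
The long edges fall into the classes $\{02,13\}$ and $\{01,12,23,30\}$, with
meridians $g=xy^{-1}$ and $h=x^2y^2$. We obtain an orientable hyperbolic orbifold
$X'$ with connected totally geodesic boundary, and
$$
\Lambda=\pi_1X'=\langle x,y\mid g^4,\ h^2\rangle .
$$
Killing the meridians leaves the group $\Z_4$, generated by $x=y$.

The four boundary triangles are adjacent as follows: $x$ leads from the triangle
at vertex $j$ to the one at $j+1$ for $j=0,1,2$, and $y$ does so for $j=2,3,0$.
Based at the triangle $0$, the boundary group $B$ is therefore generated by $g$,
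$h$ and $g'=x^2gx^{-2}$.

Let ${\bf k}$ be an algebraically closed field of odd characteristic, and let
$i\in{\bf k}$ be a square root of $-1$. Define characters of $\Lambda$ by
$$
\psi(x)=i,\quad\psi(y)=1,\qquad\varepsilon(x)=\varepsilon(y)=-1 .
$$
Then $\varepsilon$ is trivial on $B$, while $\psi(g)=i$ and $\psi(h)=-1$.

\st{Lemma 2.10} {\it 1) The spaces $H^1(\Lambda;{\bf k}_\psi)$ and
$H^1(\Lambda;{\bf k}_{\psi\varepsilon})$ restrict isomorphically onto two distinct
lines $L_+$ and $L_-$ in $H^1(B;{\bf k}_\psi)$.

\noindent
2) $H^1(\Lambda;{\bf k}_{\psi^2})=H^1(\Lambda;{\bf k}_{\psi^2\varepsilon})=0$.}

\st{Proof.} 1) By (C), both spaces have dimension one. The first is spanned by
the cocycle with $f(x)=0$, $f(y)=1$, and the second by the cocycle with $f(x)=1$,
$f(y)=0$. The values $(f(g),f(g'),f(h))$ are, respectively,
$$
(-i,\ i,\ -2)\qquad\text{and}\qquad(1,\ -1-2i,\ 1-i).
$$
The functionals $f(g')-f(g)$ and $(1-i)f(h)-2f(g)$ vanish on the coboundaries of
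$B$. On our two cocycles they take the values $(2i,\,-2+4i)$ and
$(-2-2i,\,-2-2i)$. The determinant of these two vectors is $-8\ne0$.

2) Both characters are trivial on $h$, so the relation $h^2=1$ forces $f(h)=0$.
For $\psi^2$ we may assume that $f(x)=0$, and then $f(h)=2f(y)$. For
$\psi^2\varepsilon$ we may assume that $f(y)=0$, and then $f(h)=2f(x)$. \done

\st{Proof of Theorem 2.3.} The double of $X'$ is arithmetic by Lemma 1.1, and its
group is $\Gamma=\Lambda*_B\Lambda$. Let $\Psi$ be the character of order 4 equal
to $\psi$ on the first factor and to $\psi\varepsilon$ on the second. Its kernel
does not depend on ${\bf k}$ or $i$. The kernel is torsion free, because $\Psi$
is injective on $\langle g\rangle$ and on $\langle h\rangle$.

For odd $d$, let $\Gamma$ act on the set $\Z_d$ as follows. The generators $x,y$
of the first factor act by $s_1(j)=-j$, and those of the second by $s_2(j)=1-j$.
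The subgroup $B$ acts trivially, and the action of $\Gamma$ is transitive. Let
$\Gamma_d$ be the stabilizer of $0$, and put
$$
M'_d={\bf H}^3/(\Gamma_d\cap\ker\Psi).
$$
Since $B\subset\Gamma_d$, the character $\Psi$ still has order 4 on $\Gamma_d$.
The manifolds $M'_d$ with $d=3^n$ form an infinite tower. It suffices to prove
that $H^1(M'_d;{\bf k})=0$ for every ${\bf k}$ as above.

Let $V={\bf k}^{\Z_d}$ be the permutation module, and let $V_1^\pm$ and $V_2^\pm$
be the eigenspaces of $s_1$ and $s_2$. By (A) and Shapiro's lemma,
$$
H^1(M'_d;{\bf k})=\bigoplus_{j=0}^3H^1(\Gamma;V\otimes\Psi^j).
$$

For $j=0$, the meridians act trivially and have order 2 or 4, so cocycles vanish
on them. Thus the summand is $H^1(\Z_4*\Z_4;V)=V/(V_1^++V_2^+)$. The spaces
$V_1^+$ and $V_2^+$ have dimension $(d+1)/2$ and meet in a line. So this summand
is zero.

For $j=2$, the module restricts on each factor to a sum of copies of $\psi^2$ and
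$\psi^2\varepsilon$, and it has no $B$-invariants. The summand is zero by (B) and
Lemma 2.10(2).

For $j=1$, Lemma 2.10(1) shows that the cohomology groups of the two factors
inject into $H^1(B;{\bf k}_\psi)\otimes V$, with images
$$
(L_+\otimes V_1^+)\oplus(L_-\otimes V_1^-)\qquad\text{and}\qquad
(L_-\otimes V_2^+)\oplus(L_+\otimes V_2^-).
$$
By (B) the summand is their intersection, which is
$$
\big(L_+\otimes(V_1^+\cap V_2^-)\big)\oplus\big(L_-\otimes(V_1^-\cap V_2^+)\big).
$$
The product $s_1s_2$ acts as $-1$ on $V_1^+\cap V_2^-$ and on $V_1^-\cap V_2^+$.
But it has odd order on $V$, so both spaces are zero. The case $j=3$ is the same,
with $i$ replaced by $-i$. \done

Volumes increase along a tower, so by Mostow rigidity its members are pairwise
non-homeomorphic. Theorems 2.1 and 2.3 therefore give:

\st{Corollary 2.11} {\it For every prime $p$ there are infinitely many arithmetic
hyperbolic $\Z_p$-homology 3-spheres. They can be chosen to form a tower of
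finite coverings.}

\head{References}

\begin{description}\small
\item[{[BV]}] N. Bergeron, A. Venkatesh, The asymptotic growth of torsion homology
for arithmetic groups, {\it J. Inst. Math. Jussieu} 12 (2013).
\item[{[BY]}] N. Bogachev, K. Yorov, Quasi-arithmetic hyperbolic Coxeter prisms,
arXiv:2312.17193.
\item[{[BE]}] N. Boston, J. Ellenberg, Pro-$p$ groups and towers of rational
homology spheres, {\it Geom. Topol.} 10 (2006).
\item[{[BD]}] J. Brock, N. Dunfield, Injectivity radii of hyperbolic integer
homology 3-spheres, {\it Geom. Topol.} 19 (2015).
\item[{[Br]}] K. Brown, {\it Cohomology of Groups}, Springer, 1982.
\item[{[CD]}] F. Calegari, N. Dunfield, Automorphic forms and rational homology
3-spheres, {\it Geom. Topol.} 10 (2006).
\item[{[FKR]}] L. Ferrari, A. Kolpakov, A. Reid, Infinitely many arithmetic
hyperbolic rational homology 3-spheres that bound geometrically,
arXiv:2203.01997.
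\item[{[Go]}] D. Gorenstein, {\it Finite Groups}, Harper and Row, 1968.
\item[{[GP]}] M. Gromov, I. Piatetski-Shapiro, Non-arithmetic groups in Lobachevsky
spaces, {\it Publ. Math. IH\'ES} 66 (1988).
\item[{[KM]}] S. Kojima, Y. Miyamoto, The smallest hyperbolic 3-manifolds with
totally geodesic boundary, {\it J. Differential Geom.} 34 (1991).
\item[{[LL]}] F. Lin, M. Lipnowski, Coexact 1-form spectral gaps of hyperbolic
rational homology spheres, arXiv:2603.02093.
\item[{[MR]}] C. Maclachlan, A. Reid, {\it The Arithmetic of Hyperbolic
3-Manifolds}, Springer, 2003.
\item[{[Rd]}] A. Reid, The geometry and topology of arithmetic hyperbolic
3-manifolds, {\it RIMS K\^oky\^uroku} 1571 (2007).
\item[{[Rz]}] A. Reznikov, Three-manifolds class field theory,
arXiv:dg-ga/9602006.
\item[{[Ru]}] D. Ruberman, Mutation and volumes of knots in $S^3$,
{\it Invent. Math.} 90 (1987).
\item[{[Sm]}] P. A. Smith, Permutable periodic transformations,
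{\it Proc. Nat. Acad. Sci. USA} 30 (1944).
\item[{[Vi]}] \`E. Vinberg, Discrete groups generated by reflections in
Loba\v cevski\u\i\ spaces, {\it Mat. Sb.} 72 (1967).
\end{description}

\end{document}
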